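# Exact Collisional Line Shape of a Dilute Bose Gas Above and Below the Condensation Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the absorption spectrum of an internal transition in a uniform Bose gas whose interatomic potentials are too strong for the Born approximation. We take first the thermodynamic limit and then the dilute limit, at any fixed value of $T/T_c$. We prove that, on the scale of the mean-field energy, the spectrum becomes a single line above $T_c$ and a doublet below $T_c$. The positions and weights of the lines depend on the potentials only through the scattering lengths, and are those predicted by the random phase approximation. We also find the incoherent background exactly to leading order, and locate the difference between the exact frequency-weighted sum rule and the pseudopotential one. Neither a contact interaction, nor a decoupling of correlations, nor long-range order is assumed.

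## I. INTRODUCTION

The density shift of the $1s$–$2s$ line was the probe with which Bose-Einstein condensation was detected in hydrogen [1]. Ramsey spectroscopy of rubidium later confirmed that the shift in a thermal cloud is twice that in a condensate of the same density [2]. Despite its simplicity, this shift is a property of the many-body dynamics at times that diverge as the gas becomes dilute.

Oktel and Levitov [3] applied the random phase approximation (RPA) to contact interactions and predicted that the line splits in two below $T_c$. A sum rule for the same model followed [4]. Pethick and Stoof [5] pointed out that the true sum rule contains the bare potentials. They argued diagrammatically that the spectrum is a coherent peak, given by the pseudopotential, on top of an incoherent background, and they evaluated the peak for the normal and the fully condensed gas. Yip [6] included channels that the RPA omits and found a different spectrum at low temperatures. Later work expressed sum rules and high-frequency tails through the contact [7]. For the related Bose polaron, it has been disputed whether a splitting below $T_c$ is real or an artifact of truncation [8]. The closest rigorous results that we know concern the free energy [9,10] and an impurity in the Gross-Pitaevskii regime near zero temperature [11]. They do not give the line shape of an infinite thermal gas.

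Here we prove that the doublet of Ref. [3] is the exact dilute limit, and we calculate the background of Ref. [5] on both sides of $T_c$. The idea is to extract the slow real-time dynamics from imaginary-time correlations, calculated to second order in the scattering lengths. This is possible because the part of the equation of motion that the RPA discards turns out to have no spectral weight at zero frequency. That criterion is familiar from Mori's projection method and the Boltzmann-Gibbs principle [12]. To apply it we need a bound on all Green functions that is uniform in the volume and remains valid below $T_c$.

Section II defines the spectrum and states the theorem. In Sec. III we bound the Green functions and find their limit, and in Sec. IV we expand in the collisions of the excited atom. The coherent lines are obtained in Sec. V, and Sec. VI contains the conclusions.

## II. THE ABSORPTION SPECTRUM

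We use units with $\hbar=2m=1$. We write $p_s$ for the kernel of $e^{s\Delta}$, and $\int_p$ for $\int d^3p/(2\pi)^3$.

Let $v$ be the $1s$–$1s$ potential and $u$ the $1s$–$2s$ one. Both are radial, continuous and of finite range, with $v\ge0$ and $v(0)>0$. The potential $u$ may have an attractive part $u_-=\max(-u,0)$, provided that
$$\kappa=\int_0^\infty ds\,\sup_x\,(p_s*u_-)(x)<1. \tag{1}$$
For decreasing $u_-$ this reads $\int_0^\infty r\,u_-(r)\,dr<1$, so a negative scattering length is allowed. The repulsive parts may be arbitrarily strong. For a potential $w$ let $\Psi_w$ solve $(-2\Delta+w)\Psi_w=0$ with $\Psi_w\to1$ at infinity, and put $g_w=\int w\Psi_w=8\pi a_w$.

We fix the density $n$ and the inverse temperature $\beta$, and replace each potential by $w_\epsilon(x)=\epsilon^{-2}w(x/\epsilon)$, whose scattering length is $\epsilon a_w$. After a change of length unit, $\epsilon\to0$ is the limit of low density with fixed potentials and fixed $T/T_c$. Here $T_c$ is the ideal-gas transition temperature.

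On a torus of side $L$ the ground-state atoms have the Hamiltonian
$$H=\int\psi^\dagger(-\Delta-\mu)\psi+\frac12\iint v_\epsilon(x-y)\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x).$$
Their state is $\Gamma=e^{-\beta H}/Z$, with $\mu$ chosen to give the mean density $n$. Adding an excited atom at $x$ that interacts through $w$ gives
$$H_w=H-\Delta_x-\mu+\int dy\,w_\epsilon(x-y)\,\hat n(y),\qquad \hat n=\psi^\dagger\psi .$$

Consider functions $\Xi(x)$ whose values are Hilbert-Schmidt operators on Fock space, with scalar product $L^{-3}\int dx\,{\rm Tr}\,\Xi^\dagger\Xi'$. On this space define
$$K_w\Xi=H_w\Xi-\Xi H,\qquad K=K_u,\qquad \Omega(x)=\psi(x)\Gamma^{1/2}.$$
Then $\|\Omega\|^2=n$. Commuting $\psi(x)$ through $H$ shows that
$$K_v\Omega=0. \tag{2}$$
The spectral measure $I(d\omega)$ of $K$ in the vector $\Omega/\sqrt n$ is the normalized golden-rule spectrum of Ref. [5], with $\omega$ measured from the atomic resonance.

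Let $\mu_0\le0$ be the chemical potential of the ideal gas at the same $n$ and $\beta$, and set
$$N_p=\frac1{e^{\beta(p^2-\mu_0)}-1},\qquad n_T=\int_pN_p,\qquad n_0=n-n_T .$$
Define the line positions by
$$\omega_\pm=(g_u-2g_v)n+X_\pm,\qquad (X_\pm-g_vn_0)(X_\pm-g_un_T)=g_u^2n_0n_T, \tag{3}$$
and their weights by
$$Z_++Z_-=1,\qquad Z_+\omega_++Z_-\omega_-=\bar\omega\equiv(g_u-g_v)\Big(2n-\frac{n_0^2}{n}\Big). \tag{4}$$
For $n_0=0$ all the weight lies at $2(g_u-g_v)n$. Finally, let
$$\begin{aligned}S(\omega)={}&2\int_{p,p',q}N_pN_{p'}(1+N_q)\,\delta\big(\omega-2(q-p)\cdot(q-p')\big)\\&+4n_0\int_{p,q}N_p(1+N_q)\,\delta\big(\omega-2q\cdot(q-p)\big)\\&+2n_0\int_{p,p'}N_pN_{p'}\,\delta(\omega-2p\cdot p')+n_0^2\int_q(1+N_q)\,\delta(\omega-2q^2).\end{aligned} \tag{5}$$

Below, $A\to B$ means $\lim_{\epsilon\to0}\limsup_{L\to\infty}|A-B|=0$.

**Theorem.** *Let $n,\beta>0$, and let $\Phi$ be bounded and continuous.*

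*(i) The coherent part of the spectrum is given by*
$$\int\Phi(\omega/\epsilon)\,I(d\omega)\to Z_+\Phi(\omega_+)+Z_-\Phi(\omega_-).$$

*(ii) If $\Phi$ vanishes near the origin, then*
$$\frac1{\epsilon^2}\int\Phi(\omega)\,I(d\omega)\to\frac{(g_u-g_v)^2}{n}\int d\omega\,\Phi(\omega)\frac{S(\omega)}{\omega^2}.$$

*(iii) For every fixed $\omega_c>0$,*
$$\frac1\epsilon\int_{|\omega|\le\omega_c}\omega\,I(d\omega)\to\bar\omega,\qquad\text{whereas}\qquad\frac1\epsilon\int\omega\,I(d\omega)\to\Big(2n-\frac{n_0^2}n\Big)\int(u-v)\Psi_v^2 .$$

Equation (3) is the RPA prediction of Ref. [3], and the last expression is the Jastrow estimate of Ref. [5]. The theorem asserts that both are exact in the limit.

The proof uses one deep published result. Seiringer [9] and Yin [10, Corollary 1] showed that the infinite-volume free energy density for the potential $\lambda v_\epsilon$, with $\lambda>0$ fixed, is
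$$\mathcal F(n,\lambda)=\mathcal F_0(n)+\tfrac12\epsilon\,g_{\lambda v}\,(2n^2-n_0^2)+o(\epsilon), \tag{6}$$
where $\mathcal F_0$ is the ideal-gas value.

Let $\mathcal F_L(n,\lambda)$ be the minimum free energy density among Fock-space states of mean density $n$. It is convex in $n$, and it tends to $\mathcal F$ by the equivalence of ensembles for superstable interactions [13]. Superstability also makes all traces below finite at fixed $\epsilon$ and $L$.

It suffices to prove the theorem along a subsequence of an arbitrary sequence with $\epsilon\to0$ and $L\ge L_0(\epsilon)$. We may choose $L_0\ge1/\epsilon$ so large that Eq. (6) holds for $\mathcal F_L$ on a countable dense set of parameters, including the values used below. Now $\mu=\partial_n\mathcal F_L$, and $\mathcal F_0$ is differentiable and nonincreasing. Convexity therefore gives
$$\mu\to\mu_0,\qquad \mu\le\frac{\mathcal F_L(2n,1)-\mathcal F_L(n,1)}{n}\le C\epsilon. \tag{7}$$

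Constants $C$ and $c$ never depend on $\epsilon$ or $L$. In integrals over a few paths of bounded duration, periodic images contribute at most a power of $1/\epsilon$ times $e^{-cL^2}$, and we omit them.

## III. PATH-INTEGRAL APPROACH

### A. Green functions

Let imaginary time run on a circle of circumference $\beta$. A Green function $G$ is the time-ordered expectation of $k$ operators $\psi(y_i)$, which we call sources, and $k$ operators $\psi^\dagger(x_j)$, which we call sinks. Equal times are normal ordered. The main example is
$$G_k(\tau;X,Y)=Z^{-1}{\rm Tr}\Big[\prod_j\psi^\dagger(x_j)\,e^{-\tau H}\prod_i\psi(y_i)\,e^{-(\beta-\tau)H}\Big].$$

Ginibre's form of the Feynman-Kac formula [14] is
$$G=\sum_{\pi\in S_k}\sum_{d_1,\dots,d_k}\int\prod_ie^{\mu d_i}\,dW^{d_i}_{y_i,x_{\pi(i)}}(\gamma_i)\;\mathcal P(\gamma_1,\dots,\gamma_k). \tag{8}$$
Here $dW^d_{y,x}$ is the Brownian bridge measure of mass $p_d(x-y)$. The duration $d_i$ takes all positive values compatible, modulo $\beta$, with the times of the source and the sink.

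To define $\mathcal P$, wrap a family $\eta$ of paths around the time circle. Let $\mathcal V(\eta)$ be the time integral of $v_\epsilon$ summed over all pairs of simultaneous strands. Then $\mathcal P(\eta)$ is the sum of $e^{-\mathcal V(\eta\cup\xi)}/Z$ over configurations $\xi$ of closed loops, taken with their positive free weights.

Write $G[\eta]$ for Eq. (8) with $\mathcal P(\gamma)$ replaced by $\mathcal P(\gamma\cup\eta)$. Since $v\ge0$,
$$0\le G[\eta]\le e^{-\mathcal V(\eta)}G. \tag{9}$$
The inequality $1-e^{-A-B}\le\min(1,A)+B$ gives in addition
$$G-G[\eta]\le\min(1,\mathcal V(\eta))\,G+\int_0^\beta ds\sum_\alpha\int dx\;v_\epsilon(\eta_\alpha(s)-x)\,G_+(x,s). \tag{10}$$
The sum runs over the strands of $\eta$ present at time $s$. The function $G_+$ is $G$ with $\hat n(x)$ inserted at that time, that is, with one more source and one more sink.

### B. A bound that is uniform in the volume

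For negative $\mu$, Eq. (9) bounds $G$ by its ideal-gas value, a fact exploited in Ref. [15]. Below $T_c$ that bound is useless, and we must use the repulsion to control long paths. Put
$$R=\lceil1/\epsilon\rceil,\qquad t=R\beta,\qquad\chi=p_t .$$
By Eq. (7), $e^{2\mu t}\le B$ for some constant $B\ge1$.

**Lemma 1.** *Let $\theta_j=\mathbb E\,e^{-\mathcal V(\gamma_1,\dots,\gamma_j)}$ for independent Brownian paths of duration $t$ with initial density $\chi$. For each $\delta\in(0,1)$ there is a $J$ such that, for small $\epsilon$, $\theta_j\le\delta^j$ for all $j\ge J\sqrt R$.*

*Proof.* Lift the paths to $\mathbb R^3$ and divide each into $R$ legs of duration $\beta$. Call a path good if the endpoints of all its legs lie in the centered cube of side $b\sqrt R$, and at least half of its legs have displacement at most $b$. By the Kolmogorov and Markov inequalities, a path fails to be good with probability at most $C/b^2$. Fix $b\ge2$ so large that the probability for half or more of the paths to fail is at most $2^j(C/b^2)^{j/2}\le(\delta/2)^j$.

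Otherwise, at least $jR/4$ legs of displacement at most $b$ start in at most $8b^3R^{3/2}$ unit cells. Collect these legs into disjoint groups of $\ell\ge2$ legs that start in the same cell. If $j\ge64\ell b^3\sqrt R$, at most $jR/8$ legs are left over, so there are at least $jR/8\ell$ groups. Given their endpoints, all legs are independent bridges. We discard all interactions except those within groups.

Let $\mathcal V_{\alpha\alpha'}$ be the interaction of two legs in a group during $[\beta/3,2\beta/3]$. At these times the position of a bridge is Gaussian, with variance bounded above and below. Hence
$$\mathbb E\,\mathcal V_{\alpha\alpha'}\ge c_b\epsilon,\qquad\mathbb E[\mathcal V_{\alpha\alpha'}\mid\alpha]\le C\epsilon,\qquad\mathbb E\,\mathcal V_{\alpha\alpha'}^2\le C\epsilon\int_0^\beta\min(\epsilon^{-2},\epsilon s^{-3/2})\,ds\le C\epsilon .$$
The product of the interactions of two different pairs thus has expectation $O(\epsilon^2)$.

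Apply $e^{-x}\le1-x+x^2/2$ to $x=\lambda\sum\mathcal V_{\alpha\alpha'}$ with $0<\lambda\le1$. Each group then contributes a factor of at most
$$1-(\lambda c_b-C\lambda^2)\,\epsilon\,\ell(\ell-1)/2+C\epsilon^2\ell^4 .$$
Choose $\lambda$ small, depending only on $b$, and then $\epsilon$ small, depending on $\ell$. The factor is then below $1-c_b'\epsilon\ell^2$, with $c_b'>0$ independent of $\ell$. Since $\epsilon R\ge1$, the product over groups is at most $e^{-c_b'\ell j/8}$. For large $\ell$ this is below $(\delta/2)^j$. Adding the two contributions proves the lemma. ∎

**Lemma 2.** *Let $d_{ij}\in(0,\beta]$ be the shortest allowed duration from source $i$ to sink $j$. For small $\epsilon$ and all $k$,*
$$G\le C^k\sum_{\pi\in S_k}\prod_i\big[1+p_{d_{i\pi(i)}}(x_{\pi(i)}-y_i)\big]. \tag{11}$$
*In particular, $G_k(\tau;X,Y)\le C^kk!$ for $0\le\tau\le\beta/2$.*

*Proof.* Let $\psi(\chi)=\int\chi\psi$ and $q_k=\langle\psi(\chi)^k\psi^\dagger(\chi)^k\rangle$. Antinormally ordered products are moments of the Husimi probability distribution, so Hölder's inequality applies to them. In particular, $q_k^{1/k}$ increases with $k$.

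An antinormally ordered product dominates the normally ordered one, because all contraction terms are nonnegative. Using also the Schwarz inequality and translation invariance, we find that
$$\int G_k(0;X,Y)\prod_i\chi(x_i-z_i)\,\chi(y_i-z_i')\;dX\,dY\le q_k \tag{12}$$
for arbitrary centers $z_i$ and $z_i'$.

Now normal order $q_k$ and insert Eq. (8), counting each commutator as a path of duration zero. A path of duration at most $2t$ is discarded by means of Eq. (9). Summed over its durations, it contributes at most
$$\sigma=\sum_{r=0}^{2R}e^{\mu r\beta}\langle\chi,p_{r\beta}*\chi\rangle\le CR^{-1/2}.$$

From each of the $j$ remaining paths we remove the initial piece of duration $2t$. Of the interactions of these pieces we keep only those among their first halves, which give the factor $\theta_j$. The second halves are then free, and they smear the sources of the remainder with translates of $\chi$. Equation (12) thus yields
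$$q_k\le\sum_{j=0}^k\binom kj^2(k-j)!\;\sigma^{k-j}B^j\theta_j\,q_j .$$

Put $y=k\sigma/q_k^{1/k}$. Since $q_j\le q_k^{j/k}$, it follows that
$$1\le\sum_j\binom kj\,y^{k-j}B^j\theta_j .$$
Use Lemma 1 with $\delta=1/(4B)$, and let $k\ge2J\sqrt R$. If $y\le1/(64B)$, the terms with $j\ge k/2$ sum to at most $(y+1/4)^k$. The other terms sum to at most $(4By)^{k/2}\le4^{-k}$. The total is then less than one, which is a contradiction. Hence $q_k^{1/k}\le64Bk\sigma$ for these $k$. By monotonicity, for all $k\ge1$,
$$q_k^{1/k}\le C(1+k/\sqrt R),\qquad\text{and so}\qquad q_k\le C^kk!\,.$$

Finally, consider a general $G$. Paths of duration at most $2t+2\beta$ are again discarded. Since $\sum_rr^{-3/2}$ converges, each contributes at most $C[1+p_{d_{ij}}(x_j-y_i)]$. From every longer path we remove an initial and a final piece, each of duration in $[t,t+\beta)$, such that the remainder begins and ends at time zero. By Eqs. (9) and (12), $j$ such paths contribute at most $C^jq_j\le C^jj!$. There are exactly $j!$ ways to complete the matching of the short paths to a permutation. This proves Eq. (11). ∎

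### C. The dilute limit

Let $c_\tau=\sum_{r\ge1}e^{\mu_0(r\beta-\tau)}p_{r\beta-\tau}$ be the thermal propagator of the ideal gas.

**Lemma 3.** *There are a subsequence and a random variable $\varrho\ge0$, with $\mathbb E\varrho=n_0$, such that*
$$G_k(\tau;X,Y)\to G_k^\infty=\sum_{\text{partial matchings}}\mathbb E[\varrho^{\,j}]\prod_{\text{matched pairs}}c_\tau(x-y). \tag{13}$$
*Here $j$ is the number of unmatched sources. The limit holds for $0\le\tau\le\beta/2$ whenever the $x_i$ are distinct from one another, and likewise the $y_i$.*

*Proof.* Fix an integer $r$. In Eq. (8), call a path short if its duration is at most $2r\beta-\tau$. From each long path cut an initial piece of duration $r\beta-\tau$ and a final piece of duration $r\beta$. Let $\eta$ consist of the short paths and the cut pieces. The remainders sum exactly to $G_j[\eta](0;X',Y')$, where $X'$ and $Y'$ are the cutting points.

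We estimate the effect of omitting $[\eta]$ with Eq. (10). By Lemma 2,
$$G_+(x,s)\le C\Big[1+\sum_ip_s(x-y_i')+\sum_ip_{\beta-s}(x-x_i')\Big].$$
The heat kernels here describe the prolongation of a cut piece by one free leg. The averaged error is therefore at most $C\epsilon+C\,\mathbb E\,\mathcal V(\tilde\eta)$, where $\tilde\eta$ is the prolonged family and the average is over free paths.

The separation of two simultaneous strands of $\tilde\eta$ is Gaussian. Its variance degenerates only when both strands are close in time to sources, or both to sinks. In that case its mean stays away from zero, because the points are distinct. Its density near the origin is thus bounded, and $\mathbb E\,\mathcal V(\tilde\eta)=O(\epsilon)$ at fixed $r$.

Once $[\eta]$ is omitted, each short path gives a truncation of the series for $c_\tau$. The long paths give $e^{j\mu(2r\beta-\tau)}$ times $G_j$, smoothed with heat kernels. As $G_j$ is bounded, the smoothed function differs by $O(r^{-1/2})$ from the constant $\langle\psi^\dagger(p_{r\beta})^j\psi(p_{r\beta})^j\rangle$.

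If $\mu_0<0$, the exponential removes all terms with $j\ge1$ as $r\to\infty$, and $\varrho=0$. If $\mu_0=0$, antinormal ordering changes the constants by $O(r^{-3/2})$. It turns them into moments of a nonnegative random variable, and each of these moments is uniformly bounded. We let $\epsilon\to0$ and then $r\to\infty$ along diagonal subsequences, which gives $\varrho$ and Eq. (13). The case $k=1$, $\tau=0$, $x=y$ reads $n=n_T+\mathbb E\varrho$. ∎

Equation (13) is Wick's theorem for an ideal gas with the field $\psi=\sqrt\varrho+\tilde\psi$, where $\tilde\psi$ is the thermal field. We denote scalar products evaluated in this gas by $\langle\cdot,\cdot\rangle_0$. In them, $K_0$ stands for the generator with no interactions at all.

## IV. COLLISIONS OF THE EXCITED ATOM

### A. Expansion in the number of collisions

The exchange collisions mix atoms of different momenta, so we need more vectors than $\Omega$. For a trigonometric polynomial $f(p)=\sum_zf_ze^{ip\cdot z}$, let $f$ act as $\sum_zf_zT_z$, where $T_z\Xi(x)=\Xi(x+z)$. Put $\Omega_f=f\Omega$. Lemma 3 gives
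$$\langle\Omega_{f'},\Omega_f\rangle\to\langle f',f\rangle_\nu=\int\bar f'f\,d\nu,\qquad\nu(dp)=n_0\,\delta_0(dp)+N_p\frac{d^3p}{(2\pi)^3}. \tag{14}$$
In the ideal gas define
$$F_f=g_u\,\hat n\,f\,\Omega-g_v\,f\,\hat n\,\Omega,$$
where $\hat n$ is the density at the position of the excited atom.

**Lemma 4.** *For $h,h'>0$ with $h+h'\le\beta/2$,*
$$\epsilon^{-1}\langle\Omega_{f'},(1-e^{-hK})\Omega_f\rangle\to h\,\langle\Omega_{f'},F_f\rangle_0, \tag{15}$$
$$\epsilon^{-2}\langle(1-e^{-hK})\Omega_f,(1-e^{-h'K})\Omega_f\rangle\to\int_0^h\!ds\int_0^{h'}\!ds'\,\langle F_f,e^{-(s+s')K_0}F_f\rangle_0 . \tag{16}$$

*Proof.* Let $D_w(h)=e^{-hK_{w=0}}-e^{-hK_w}$. The first term, in which only the excited atom is noninteracting, commutes with $f$. Equation (2) then gives the exact identity
$$(1-e^{-hK})\Omega_f=D_u(h)f\,\Omega-fD_v(h)\,\Omega .$$
The scalar product in Eq. (16) is consequently a finite combination of terms
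$$\mathcal J=\langle T_{z_1}\Omega,\;D_w(h)\,T_z\,D_{w'}(h')\,T_{z_2}\Omega\rangle,\qquad w,w'\in\{u,v\}.$$

Put $\tau=h+h'$. Let $\gamma_0$ be the Brownian path of the excited atom, which starts at the origin and jumps by $z$ at time $h$. For a second path $\gamma$ on $[0,\tau]$ define
$$\phi(\gamma)=\exp\Big[-\int_0^hw_\epsilon(\gamma_0-\gamma)\,ds\Big]-1,$$
and define $\phi'$ in the same way with $w'$ on $[h,\tau]$.

The Feynman-Kac weight of $\mathcal J$ contains $[1-\prod(1+\phi)][1-\prod(1+\phi')]$, with the products taken over all strands of the gas. Multiplying out, we obtain
$$\mathcal J=\mathbb E_{\gamma_0}\sum_{k\ge1}\frac{e^{(k+1)\mu\tau}}{k!}\int\prod_{j=1}^kdW(\gamma_j)\sum_{A,A'}\;\prod_{j\in A}\phi(\gamma_j)\prod_{j\in A'}\phi'(\gamma_j)\;G_{k+1}[\gamma_1,\dots,\gamma_k]. \tag{17}$$
The sets $A$ and $A'$ are nonempty and have union $\{1,\dots,k\}$. The measure $dW$ is Wiener measure with the initial point integrated over space. The Green function has sinks at $z_1$ and $\gamma_j(0)$ at time zero, and sources at $\gamma_0(\tau)+z_2$ and $\gamma_j(\tau)$ at time $\tau$.

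We first bound the terms. Let $\Lambda(\gamma)$ be the time integral of the attractive part of the potential, so that $|\phi|\le e^{\Lambda}\int_0^h|w_\epsilon|\,ds$. Expanding the exponential in time-ordered integrals gives Khasminskii's bound [16]
$$\mathbb E\,e^{r\Lambda}\le(1-r\kappa)^{-1}\qquad(r\kappa<1).$$
It holds for any starting point and any $\gamma_0$.

The same expansion bounds the heat kernel weighted with $e^\Lambda$ over an interval of length $s$. In the term of order $j$, one of the $j+1$ free propagators lasts at least $s/(j+1)$, and we replace it by its supremum. The kernel is thus at most $Cs^{-3/2}\sum_j(j+1)^{5/2}\kappa^j$. Since $\int|w_\epsilon|=O(\epsilon)$, we find, uniformly in $\gamma_0$,
$$\int|\phi|\,dW+\int|\phi'|\,dW\le C\epsilon,\qquad\int|\phi\phi'|\,dW\le C\epsilon^2\int_0^h\!ds\int_h^\tau\!\frac{ds'}{(s'-s)^{3/2}}\le C\epsilon^2 .$$
By Lemma 2, the series (17) converges absolutely, and the terms with $|A|+|A'|\ge3$ sum to $O(\epsilon^3)$. What remains is one collision in each time window, either with the same atom ($k=1$) or with two different atoms ($k=2$).

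Next we replace $G[\eta]$ by $G$. In Eq. (10) all minimal durations in $G_+$ are at least $\beta/2$, so its last term is $O(\epsilon)$. The other term occurs only for $k=2$. To bound it, introduce the measure
$$d\mathsf m=\epsilon^{-2}\Big(\int_0^h|w_\epsilon(\gamma_0-\gamma_1)|\,ds_1\Big)\Big(\int_h^\tau|w'_\epsilon(\gamma_0-\gamma_2)|\,ds_2\Big)\,dW(\gamma_1)\,dW(\gamma_2).$$
It has bounded mass. Under it, the two paths are independent Brownian motions issuing in both time directions from the collision points. Their separation at time $s$ has variance proportional to $|s-s_1|+|s-s_2|\ge s_2-s_1$, and therefore
$$\int\mathcal V(\gamma_1,\gamma_2)\,d\mathsf m\le C\epsilon\int_0^h\!ds_1\int_h^\tau\!\frac{ds_2}{(s_2-s_1)^{3/2}}\le C\epsilon .$$
We remove the factors $e^\Lambda$ by Hölder's inequality, with an exponent $r>1$ such that $r\kappa<1$. The replacement then costs $O(\epsilon^{3-1/r})=o(\epsilon^2)$.

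The paths can now be integrated out, since $G$ depends only on their endpoints. Each factor $\phi$ becomes a difference of two-body propagators. With $\mathsf h_0$ the kinetic energy of the pair and $\mathsf h=\mathsf h_0+w_\epsilon$, two applications of Duhamel's formula give
$$e^{-h\mathsf h}-e^{-h\mathsf h_0}=-\iint_{s+\sigma\le h}ds\,d\sigma\;e^{-s\mathsf h_0}\big[w_\epsilon\,\delta(\sigma)-w_\epsilon e^{-\sigma\mathsf h}w_\epsilon\big]e^{-(h-s-\sigma)\mathsf h_0}.$$
Here $s,\sigma\ge0$, and $\delta(\sigma)$ has unit mass. Scale $\sigma$ by $\epsilon^2$ and the relative coordinates by $\epsilon$. Apart from free center-of-mass motion, the bracket becomes $\epsilon$ times the fixed signed measure
$$w(x)\,\delta(x-x')\,\delta(\sigma)-w(x)\,e^{-\sigma(-2\Delta+w)}(x,x')\,w(x').$$
This measure has finite total variation, by Eq. (1) and the time-ordered expansion. Its total mass is $\int w\,[1-(-2\Delta+w)^{-1}w]=g_w$.

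Fix the scaled variables. Fix also the time $s$ from the end of the first collision to $h$, and the time $s'$ from $h$ to the start of the second. The arguments of $G$ then have a Gaussian density that converges in $L^1$. Its mass is bounded for $k=2$, and is at most $C(s+s')^{-3/2}$ for $k=1$. Both bounds are integrable in $s$ and $s'$. Moreover, $G$ is bounded and converges almost everywhere.

By dominated convergence, each collision may thus be replaced by a contact vertex $\epsilon g_w\delta(x)$, and $G$ by $G^\infty$. The free flights before and after the collisions convert $G^\infty$ into the ideal-gas Green function at the collision times, because $e^{\mu_0s}p_s*c_\tau=c_{\tau-s}$. The term $k=2$ is the normally ordered product of the two densities in Eq. (16), and the term $k=1$ is their contraction. This proves Eq. (16). The same argument with a single window gives Eq. (15). ∎

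### B. The sum rule and the condensate density

We still have to exclude fluctuations of $\varrho$. Let $w$ be either $u-v$ or $v$. For small $|\lambda|$ the potential $v+\lambda w$ obeys Eq. (1), so we may use it in place of $u$. Consider
$$\mathcal C(\lambda)=\langle\Omega,e^{-hK_{v+\lambda w}}\Omega\rangle .$$
Equation (15) with $f=f'=1$ gives
$$\frac{\mathcal C(0)-\mathcal C(\lambda)}{\epsilon}\to h\,(g_{v+\lambda w}-g_v)\,Q,$$
where
$$Q=\mathbb E\varrho^2+4n_0n_T+2n_T^2=2n^2-n_0^2+{\rm Var}\,\varrho .$$

The function $\mathcal C$ is convex, since the Feynman-Kac formula writes it as a positive superposition of exponentials in $\lambda$. Derivatives of convex functions converge wherever the limit is differentiable. Here it is differentiable, because $g_{v+\lambda w}-g_v=\lambda\int w\,\Psi_{v+\lambda w}\Psi_v$. Evaluating $\mathcal C'(0)$ with Eq. (2), we obtain
$$\frac1\epsilon\int dx\;w_\epsilon(x)\,\langle\psi^\dagger(0)\psi^\dagger(x)\psi(x)\psi(0)\rangle\to Q\int w\,\Psi_v^2 . \tag{18}$$

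For $w=v$ the integral on the left is twice the interaction energy density $e_{\rm int}$. Using $\Gamma$ as a trial state for the potential $\lambda v_\epsilon$ with $\lambda<1$ gives
$$(1-\lambda)\,e_{\rm int}\le\mathcal F_L(n,1)-\mathcal F_L(n,\lambda).$$
We insert Eqs. (6) and (18), take $\epsilon\to0$, and then let $\lambda\uparrow1$. The result is $Q\le2n^2-n_0^2$. Hence
$$\varrho=n_0\quad\text{with probability one.}$$
In particular, all subsequences have the same limit. For $w=u-v$ the integral on the left of Eq. (18) is $n\int\omega\,I(d\omega)$, which proves the second formula in (iii).

### C. Coherent and incoherent contributions

We can now evaluate Eqs. (15) and (16). In momentum space, $F_f$ creates an excited atom with momentum $k=p+p'-q$, and applies $\frac12A(k;p,p')\,\psi_q^\dagger\psi_p\psi_{p'}$ to the gas. The amplitude is
$$A(k;p,p')=g_u[f(p)+f(p')]-2g_vf(k).$$

Insert $\psi=\sqrt{n_0}+\tilde\psi$ and Wick order with respect to the thermal state. Monomials of different type are then orthogonal. The coefficient of $\tilde\psi_k$ is $\int A(k;k,p)\,\nu(dp)$. The coefficient of $\sqrt{n_0}$ is the same integral at $k=0$, less $\frac12n_0A(0;0,0)$. These two terms have zero frequency. Together they form the vector $\Omega_{Mf}$ of the ideal gas, where
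$$Mf=(g_u-2g_v)\,n\,f+g_u\int f\,d\nu-(g_u-g_v)\,n_0\,\Pi_0f . \tag{19}$$
Here $\Pi_0$ is multiplication by the indicator function of $p=0$. The operator $M$ is bounded and self-adjoint on $L^2(\nu)$.

The remaining four terms are listed in the table. In the first three we have used that $\mu_0=0$ when $n_0>0$.

| Monomial | Spectral weight | Frequency |
|---|---|---|
| $\tilde\psi^\dagger_q$ | $\frac14n_0^2\,\lvert A(-q;0,0)\rvert^2(1+N_q)$ | $2q^2$ |
| $\tilde\psi^\dagger_q\tilde\psi_p$ | $n_0\,\lvert A(p-q;p,0)\rvert^2N_p(1+N_q)$ | $2q\cdot(q-p)$ |
| $\tilde\psi_p\tilde\psi_{p'}$ | $\frac12n_0\,\lvert A(p+p';p,p')\rvert^2N_pN_{p'}$ | $2p\cdot p'$ |
| $\tilde\psi^\dagger_q\tilde\psi_p\tilde\psi_{p'}$ | $\frac12\lvert A(p+p'-q;p,p')\rvert^2N_pN_{p'}(1+N_q)$ | $2(q-p)\cdot(q-p')$ |

Integrating these weights over the momenta defines a measure $S_f(d\omega)$. It has no atoms, because each frequency is a nonconstant polynomial in the momenta and each weight is locally integrable. For $f=1$ it equals $(g_u-g_v)^2S(\omega)\,d\omega$. We have thus found that
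$$\langle\Omega_{f'},F_f\rangle_0=\langle f',Mf\rangle_\nu,\qquad\langle F_f,e^{-sK_0}F_f\rangle_0=\|Mf\|_\nu^2+\int e^{-s\omega}S_f(d\omega). \tag{20}$$

Fix $h=\beta/8$, and let $I_f$ be the spectral measure of $K$ in $\Omega_f$. Consider the positive measure
$$\Sigma_f(d\omega)=\Big(\frac{1-e^{-h\omega}}{\epsilon h}\Big)^2I_f(d\omega).$$
Since $(1-e^{-h\omega})e^{-s\omega}=(1-e^{-(h+s)\omega})-(1-e^{-s\omega})$, Eqs. (16) and (20) give the limit of its Laplace transform for $0\le s\le\beta/4$.

The continuity theorem for moment generating functions [17], applied to $e^{-\beta\omega/8}\Sigma_f$, gives convergence on compactly supported test functions. The total masses also converge, as the case $s=0$ shows. We therefore have the weak limit
$$\Sigma_f\to\|Mf\|_\nu^2\,\delta_0+\Big(\frac{1-e^{-h\omega}}{h\omega}\Big)^2S_f . \tag{21}$$

Part (ii) follows on testing Eq. (21), for $f=1$, with the bounded continuous function $h^2\Phi(\omega)/(1-e^{-h\omega})^2$.

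For the first formula in (iii), observe that $\omega\,1_{|\omega|\le\omega_c}$ differs from $(1-e^{-h\omega})/h$ by at most $C(1-e^{-h\omega})^2$. This difference has integral $O(\epsilon^2)$. By Eq. (15), the limit is then $\langle1,M1\rangle_\nu/n=\bar\omega$.

## V. THE COHERENT LINES

It remains to show that Eq. (21) determines the spectrum on the much finer scale $\epsilon$. Let
$$\Theta=\frac{1-e^{-hK}}{\epsilon h},$$
and let $E_\delta$ be the spectral projection on $|K|\le\delta$. On the complementary subspace $|\Theta|\ge c_\delta/\epsilon$. Equation (21) shows that $\|\Theta\Omega_f\|=O(1)$, and so $\|(1-E_\delta)\Omega_f\|=O(\epsilon)$ for every trigonometric polynomial $f$.

For two such polynomials we consequently have
$$\|E_\delta(\Theta\Omega_f-\Omega_{f'})\|^2=\Sigma_f([-\delta,\delta])-2\,{\rm Re}\,\langle\Omega_{f'},\Theta\Omega_f\rangle+\|\Omega_{f'}\|^2+O(\epsilon).$$
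We use Eqs. (14), (15), (20) and (21), together with the absence of an atom in $S_f$ at zero. This gives
$$\lim_{\delta\to0}\limsup_{\epsilon\to0}\|E_\delta(\Theta\Omega_f-\Omega_{f'})\|^2\le\|Mf-f'\|_\nu^2 . \tag{22}$$

Let $\zeta$ be nonreal, and choose $f'=1+\zeta f$. Then
$$\Omega_f-(\Theta-\zeta)^{-1}\Omega=(\Theta-\zeta)^{-1}(\Theta\Omega_f-\Omega_{f'}).$$
The resolvent has norm $O(\epsilon)$ on the range of $1-E_\delta$, and norm at most $1/|{\rm Im}\,\zeta|$ everywhere. Equation (22) therefore implies
$$\limsup_{\epsilon\to0}\|\Omega_f-(\Theta-\zeta)^{-1}\Omega\|\le\frac{\|(M-\zeta)f-1\|_\nu}{|{\rm Im}\,\zeta|}.$$

Trigonometric polynomials are dense in $L^2(\nu)$, because a finite measure is determined by its Fourier transform. We may thus let $f$ approach $(M-\zeta)^{-1}1$. With Eq. (14) this yields
$$\langle\Omega,(\Theta-\zeta)^{-1}\Omega\rangle\to\langle1,(M-\zeta)^{-1}1\rangle_\nu .$$
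The spectral measure of $\Theta$ in $\Omega$ hence converges weakly to that of $M$ in the constant function. The same is true for $K/\epsilon$, since $(1-e^{-h\epsilon x})/(h\epsilon)$ increases with $x$ and tends to $x$ uniformly on bounded intervals.

For $n_0=0$ the constant function is an eigenvector of $M$, with eigenvalue $2(g_u-g_v)n$. For $n_0>0$ the indicator functions of $p=0$ and $p\ne0$ span an invariant subspace. In the corresponding orthonormal basis
$$M=(g_u-2g_v)n+\begin{pmatrix}g_vn_0&g_u\sqrt{n_0n_T}\\ g_u\sqrt{n_0n_T}&g_un_T\end{pmatrix},$$
and the constant function is the vector $(\sqrt{n_0},\sqrt{n_T})$. The eigenvalues are given by Eq. (3) and the weights by Eq. (4). This proves part (i) and completes the proof of the theorem. ∎

We note three consequences.

First, $M1=(g_u-g_v)(2n-n_0\Pi_0)1$, so the variance of the coherent spectrum is
$$Z_+Z_-(\omega_+-\omega_-)^2=(g_u-g_v)^2\,\frac{n_0^3\,n_T}{n^2}.$$
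Both lines thus carry weight at every $0<T<T_c$, unless the scattering lengths are equal. If we let $T/T_c\to0$ after the dilute limit, the weight concentrates at $(g_u-g_v)n$. This is half the shift in the normal gas.

Second, integration by parts gives
$$\int(u-v)\Psi_v^2-(g_u-g_v)=\int\Big[2|\nabla(\Psi_u-\Psi_v)|^2+u\,(\Psi_u-\Psi_v)^2\Big].$$
The right-hand side is nonnegative, since Eq. (1) implies $-2\Delta+u\ge0$. The exact mean frequency therefore lies at or above the center of the coherent lines. By part (iii), the entire excess comes from frequencies beyond any fixed multiple of $k_BT$.

Third, above $T_c$ the background has the form of a Lorentzian wing, with a frequency-dependent width $2\pi\epsilon^2(g_u-g_v)^2S(\omega)/n$. At $\omega=0$ this expression equals the collisional width calculated in Ref. [5]. To see this, use the identity
$$N_p\big[N_{p'}(1+N_k)(1+N_q)-(1+N_{p'})N_kN_q\big]=(1+N_{p'})N_kN_q,$$
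which holds when $p^2+p'^2=k^2+q^2$. Below $T_c$, the last three terms of Eq. (5) add the processes that involve condensate atoms.

## VI. CONCLUSIONS

We have derived the absorption spectrum of a dilute Bose gas from the many-body Hamiltonian, in the thermodynamic limit and at any fixed $T/T_c>0$. The separation into coherent and incoherent parts proposed by Pethick and Stoof holds as a theorem. The coherent part carries all the weight in the limit, and below $T_c$ it is the doublet of Oktel and Levitov. The processes that the RPA omits make up the background (5). At thermal frequencies this has weight of order $(n^{1/3}a)^2$, with $a$ the difference of the physical scattering lengths.

The theorem has limits. It gives no rate of convergence, and it shows only that the widths of the two lines are small compared with the mean-field energy. It does not cover temperatures of the order of that energy, which is the regime studied in Ref. [6]. The potentials must be bounded, the ground-state potential must be repulsive, and Eq. (1) excludes $1s$–$2s$ bound states. The actual hydrogen potentials therefore lie outside the class treated here, although strong repulsion and a negative $1s$–$2s$ scattering length are included.
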